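# Optimal continuous-variable teleportation with vacuum-entangled Rindler modes of finite duration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniformly accelerated sender can teleport a field mode to a receiver in the future light cone using only the entanglement of the vacuum. Foo and Ralph found that an inertial observer then sees at least one extra unit of quantum noise, even at infinite acceleration. We determine the least attainable noise when the parties collect vacuum modes for a time $T$ and may process them by arbitrary local operations and classical communication. At acceleration $a$, the optimal added noise is $\exp[-aT/24+O(\sqrt{aT})]$. We construct a deterministic one-way protocol with this exponent and prove that no protocol has a larger one. Gaussian protocols reach only about $\pi^2/(aT)$, which the Unruh effect amplifies into a nonzero noise floor as $a\to\infty$. Our protocol has no such floor, and the inertial observer receives a pure coherent state in this limit. For $m$ simultaneous signals, the optimal exponent is $(2m-1)/(24m^2)$.

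## I. Introduction

The vacuum of a relativistic quantum field is entangled across any division of space. An accelerated observer, who has access to only one Rindler wedge, experiences this entanglement as thermal radiation [1]. Between complementary regions the entanglement is unlimited [2,3]. Between separated regions it remains distillable [4], but the amount is finite, and so is the quality of any task that it can support.

Harvesting protocols transfer this entanglement to localised probes, which may be spacelike [5] or timelike [6] separated. More recent work identifies the modes that carry it. Klco, Beck and Savage consolidated the negativity between two regions into pairs of modes [7], and Perche and Ribes-Metidieri proposed swapping the best pair onto probes [8]. For a massless field in (1+1) dimensions, Arias et al. [9] and Pye, Hingane and Jonsson [10] have calculated the negativity of two intervals exactly. The latter also obtained the most entangled pair in closed form.

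Teleportation is a direct test of what this entanglement can do. Van Enk and Rudolph observed that oppositely accelerated parties cannot exchange the required classical message [11], and Koga et al. studied teleportation with perturbatively coupled detectors [12]. Foo and Ralph [13] gave a nonperturbative, continuous-variable protocol in which an accelerated sender, Rob, teleports a mode to Charlie in the future light cone. An inertial observer, Alice, measures the result. A signal that would reach her as a pure coherent state by direct transmission [14] arrives with at least twice the vacuum variance. Raising the acceleration strengthens the resource, but it also amplifies the residual noise, and the two effects cancel.

Here we optimise over all protocols. Since an unlimited interaction gives access to unlimited entanglement, we let each party collect modes for a time $T$. Our main result is that the least added noise is

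$$
\bar n_{\rm opt}=\exp\!\big[-aT/24+O(\sqrt{aT})\big]. \tag{1}
$$

Gaussian processing of the same region, including use of the most entangled pair of Ref. [10], cannot do better than about $\pi^2/(aT)$. The improvement is therefore exponential, and it outruns the Unruh amplification.

We build on several earlier ideas. Gaussian operations cannot distil Gaussian entanglement [15], whereas non-Gaussian schemes can combine many weak resources [16,17]. The exponent in Eq. (1) has the value of a single-copy entanglement, which for pure critical systems is half the entanglement entropy [18]. Decompositions of the two-region vacuum into a pure state and classical noise have been studied on the lattice [19]. Our distillation step uses the code construction of Knill, Laflamme and Viola [20]. To our knowledge, neither the achievability nor the optimality of Eq. (1) has been shown before.

Section II reviews teleportation with a general resource, and Sec. III describes the vacuum accessible in a finite time. Section IV specifies the allowed protocols and Alice's measurement. The results are derived in Sec. V and discussed in Sec. VI. Three appendices contain the longer calculations.

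## II. Continuous-Variable Teleportation with a General Resource

Let Rob and Charlie hold modes $\hat A$ and $\hat B$ respectively. The unit-gain teleporter, in its measurement-based form or its high-gain all-optical form [21], acts as

$$
\hat a_{\rm out}=\hat a_{\rm in}+\hat Z,\qquad \hat Z=\hat A^\dagger-\hat B . \tag{2}
$$

Since $[\hat Z,\hat Z^\dagger]=0$, the teleporter displaces its input by a classical random variable $Z$, whatever the resource state. We call $\langle\hat Z^\dagger\hat Z\rangle$ the *EPR variance* of the resource. Opposite phase rotations of the two modes by a shared random multiple of $\pi/2$ preserve it and ensure $\langle\hat Z\rangle=\langle\hat Z^2\rangle=0$. We always include this step.

A two-mode squeezed vacuum has EPR variance $e^{-2r}$. We will also use the states

$$
|\phi_d\rangle=\sum_{n=0}^{d-1}c_n|n,n\rangle,\qquad c_n\propto d-n ,
$$

which have Schmidt rank $d$ and satisfy

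$$
\langle\hat Z^\dagger\hat Z\rangle=\sum_{n=0}^{d-1}(n+1)(c_n-c_{n+1})^2=\frac{3}{2d+1}. \tag{3}
$$

Related finite-rank benchmarks appear in Ref. [22].

Separable resources obey two constraints. First, their EPR variance is at least one, by the uncertainty relation for each mode. Second, for a product state the probability density of $Z$ is

$$
\mathcal Q(Z)=\frac1\pi\,{\rm Tr}\big[\sigma_B\,\hat D(-Z)\sigma_A^{T}\hat D(-Z)^\dagger\big]\le\frac1\pi , \tag{4}
$$

where $\hat D$ is the displacement operator. The bound extends to separable states by convexity.

## III. Vacuum Entanglement Between Finite Windows

### A. Windows, Coordinates and Operators

As in Ref. [13], the resource is the right-moving part of a massless scalar field in (1+1) dimensions, which depends on $U=t-z$. Rob meets the ray $U=-a^{-1}e^{-a\tau}$ at proper time $\tau$. Charlie, at $z=0$, meets the ray $U=a^{-1}e^{a\eta}$ at conformal time $\eta$. The windows $|\tau|,|\eta|<T/2$ give them the intervals

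$$
I_R=(-U_2,-U_1),\qquad I_C=(U_1,U_2),\qquad U_2/U_1=e^{aT}.
$$

For real test functions, define $\hat\Phi(f)=2\int f\,\partial_U\hat\Phi\,dU$. The plane-wave expansion gives

$$
[\hat\Phi(f),\hat\Phi(f_1)]=2i\!\int\! f\,df_1,\qquad
\langle\hat\Phi(f)^2\rangle=\int\!\frac{dk}{2\pi}|k||\tilde f(k)|^2=\mathcal E[u_f]. \tag{5}
$$

Here $u_f$ is the bounded harmonic extension of $f$ to the upper half-plane, and $\mathcal E[u]=\int|\nabla u|^2$ is the Dirichlet energy. Both expressions are conformally invariant.

A Schwarz–Christoffel map takes the half-plane to the rectangle $0<x<L$, $|y|<\pi/2$. It sends $I_C$ to the bottom edge and $I_R$ to the top edge. With $\mu=e^{-aT}$ and $K$ the complete elliptic integral of modulus $\mu$, the coordinate along either edge and the length are

$$
x=\frac{\pi}{2K(\mu)}\int_1^{|U|/U_1}\!\!\frac{ds}{\sqrt{(s^2-1)(1-\mu^2s^2)}},\qquad
L=\frac{\pi K(\sqrt{1-\mu^2})}{2K(\mu)} .
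$$

Thus $L$ is the Grötzsch modulus, whose standard bounds [23] give

$$
aT<L<aT+\ln4 . \tag{6}
$$

If $f$ is supported in the windows, $u_f$ vanishes on the vertical sides of the rectangle.

### B. A Pure State with Classical Noise

Expand the restriction of $f$ to Rob's edge as

$$
f_R(x)=\bar f_R+\sum_{n\ge1}\frac{R_ne^{ik_nx}+{\rm c.c.}}{\sqrt{4\pi n}},\qquad k_n=\frac{2\pi n}{L},
$$

and expand $f_C$ likewise with coefficients $C_n$. Introduce canonical modes $\hat A_n,\hat B_n$ and set

$$
\hat\Phi_0(f)=\sum_{n\ge 1}\big(C_n\hat B_n-R_n\hat A_n^\dagger\big)+{\rm h.c.} \tag{7}
$$

These operators have the commutators (5), because $x$ increases with $U$ on $I_C$ and decreases with $U$ on $I_R$.

Let $u$ be the harmonic function, $L$-periodic in $x$, with edge values $f_R-\bar f_R$ and $f_C-\bar f_C$. Separation of variables gives

$$
\mathcal E[u]=\sum_n\Big[(|R_n|^2+|C_n|^2)\coth\pi k_n-\frac{2\,{\rm Re}\,C_nR_n^*}{\sinh\pi k_n}\Big]. \tag{8}
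$$

This is the variance of $\hat\Phi_0(f)$ in the pure state

$$
|\Psi\rangle=\bigotimes_{n\ge1}\sqrt{1-q^n}\sum_{j\ge0}q^{nj/2}|j,j\rangle_{A_nB_n},\qquad q=e^{-4\pi^2/L}. \tag{9}
$$

Now consider $v=u-u_f$. It is constant on each horizontal edge, and equals $h(y):=u(0,y)$ on both vertical sides. Green's identity gives

$$
\int\nabla u\cdot\nabla v=\oint v\,\partial_nu=0 .
$$

The vertical sides cancel by periodicity, and the horizontal edges vanish because $\partial_yu$ has zero mean in $x$. Hence $\mathcal E[u_f]=\mathcal E[u]+\mathcal E[v]$. The $x$-independent function $h(y)$ has the same boundary values as $v$, so its energy is no smaller. We obtain

$$
\langle\hat\Phi(f)^2\rangle=\langle\Psi|\hat\Phi_0(f)^2|\Psi\rangle+Y(f),\qquad
0\le Y(f)\le L\!\int_{-\pi/2}^{\pi/2}\!h'(y)^2dy, \tag{10}
$$

where $Y(f)=\mathcal E[v]$ is a quadratic form.

The vacuum in the two windows is therefore exactly $|\Psi\rangle$ subjected to classical Gaussian displacements with covariance $Y$. The first inequality in Eq. (10) will give the lower bound on the noise, and the second will give the protocol.

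The largest Schmidt probability of $|\Psi\rangle$ is

$$
p(L)=\prod_{n\ge1}(1-q^n)=\sqrt{\frac L{2\pi}}\;e^{-L/24+\pi^2/(6L)}\prod_{n\ge1}(1-e^{-nL}), \tag{11}
$$

by the modular transformation of the Dedekind eta function.

## IV. Quantum Circuit Model

The signal occupies a normalised left-moving Rindler wavepacket,

$$
\hat b_g=\int d\omega\,g(\omega)\big(\cosh r_\omega\,\hat c_\omega+\sinh r_\omega\,\hat d_\omega^\dagger\big),\qquad \tanh r_\omega=e^{-\pi\omega/a},
$$

where the Unruh operators $\hat c_\omega,\hat d_\omega$ annihilate the Minkowski vacuum. We assume $\int|g|^2d\omega/\omega<\infty$. The input is $\hat D_g(\beta)|0_M\rangle$, with $\beta$ unknown.

A *protocol* consists of local operations and classical communication (LOCC), without postselection. Rob may act on $\hat b_g$ and on the field in $I_R$, and Charlie may act on the field in $I_C$. Both may use ancillas and shared randomness. At the end, Charlie replaces the signal mode by his output mode.

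As in Refs. [13,14], local operations on wavepacket modes are treated as ideal. The time $T$ limits only the collection of the resource. Our lower bound permits two-way communication, while our protocol uses only messages from Rob to Charlie, as the geometry requires.

### A. Self-Homodyne Detection

Alice counts all left-moving Minkowski photons in the presence of a strong local oscillator, of phase $\phi$, in the mode $g$ [14]. To first order in the field she measures

$$
\hat X_\phi=\frac{e^{-i\phi}\hat E+e^{i\phi}\hat E^\dagger}{\sqrt\kappa},\qquad
\hat E=\int d\omega\,g(\omega)\big(\cosh r_\omega\,\hat c_\omega-\sinh r_\omega\,\hat d^\dagger_\omega\big), \tag{12}
$$

where

$$
\kappa=\int d\omega\,|g(\omega)|^2\coth\frac{\pi\omega}{a}.
$$

Since $[\hat E,\hat b_g^\dagger]=\kappa$ and $[\hat E,\hat b_g]=0$, we can write $\hat E=\kappa(\hat b_g-\hat y)$, where $\hat y$ commutes with $\hat b_g$ and $\hat b_g^\dagger$.

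Direct transmission gives $\hat X_\phi$ the mean $x_\phi=2\sqrt\kappa\,{\rm Re}(e^{-i\phi}\beta)$ and unit variance. We score a protocol by Alice's mean-square error $V$, and define its *added noise* $\bar n$ through

$$
V=\sup_\beta\ \frac12\sum_{\phi=0,\pi/2}\big\langle(\hat X_\phi-x_\phi)^2\big\rangle=:1+2\kappa\bar n . \tag{13}
$$

For the teleporter (2), $V$ is the variance $(\Delta X)^2$ studied in Ref. [13], and $\bar n$ is the EPR variance of the resource.

Conversely, Appendix A shows that any protocol with added noise $\bar n$ can prepare, by LOCC, pairs with EPR variance at most $\bar n+\epsilon$ for every $\epsilon>0$. The infimum $\bar n_{\rm opt}$ over protocols is therefore the least EPR variance obtainable from the windows, and it is independent of $g$.

The protocol of Ref. [13] uses the profile $g$ for the resource as well as the signal, so that $\bar n=\int|g|^2e^{-2r_\omega}d\omega$. The Cauchy–Schwarz inequality then gives

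$$
2\kappa\bar n\ge\Big(\int d\omega\,|g|^2\sqrt{1+e^{-4r_\omega}}\Big)^2\ge1 .
$$

For that protocol, $V\ge2$ at every acceleration and for every wavepacket.

## V. Analytic Results

We will prove that there are constants $c_1,c_2>0$ such that, for all sufficiently large $aT$,

$$
\boxed{\;c_1\,(aT)^{-1/2}\,e^{-aT/24}\;\le\;\bar n_{\rm opt}\;\le\;e^{-aT/24+c_2\sqrt{aT}}\;} \tag{14}
$$

We first record the Gaussian baseline.

### A. Gaussian Protocols

A Gaussian protocol uses finitely many modes, Gaussian ancillas, unitaries and measurements, and linear feed-forward. The least noise in this class satisfies

$$
\tanh\frac{\pi^2}{L}\le\bar n_{\rm G}\le\frac{\pi^2}{aT}. \tag{15}
$$

For the lower bound we follow Ref. [15]. Equations (8) and (10) show that the covariance of any collected modes obeys $\gamma\ge t\gamma_F$. Here $t=\tanh(\pi^2/L)$, and $\gamma_F$ is their covariance in the product Fock vacuum of the $\hat A_n,\hat B_n$. A Gaussian protocol acts as $\gamma\mapsto S\gamma S^T+\Gamma$ with $\Gamma\ge0$. Its output covariance is thus at least $t(S\gamma_FS^T+\Gamma)$, which is $t$ times that of a separable state. Its EPR variance is at least $t$.

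For the upper bound, use the coordinate $\ln U$, which maps the half-plane to a strip of width $\pi$. Put $s=\ln(|U|/U_1)$ and take the profile

$$
F(s)=(4\pi)^{-1/2}\big[C(e^{2\pi is/aT}-1)+{\rm c.c.}\big]
$$

in both windows. This defines a canonical pair with $\hat\Phi(f)=-C\hat Z-C^*\hat Z^\dagger$. The trial function that equals $F(s)$ across the strip has energy $2\pi^2|C|^2/(aT)$. Averaging over $C=1,i$ gives EPR variance at most $\pi^2/(aT)$.

Equation (15) agrees with the smallest partially transposed symplectic eigenvalue found exactly in Ref. [10], and we do not claim its scaling as new.

### B. Lower Bound for All Protocols

By Eq. (10), the vacuum in the windows is reproduced by the operators $\hat\Phi_0(f)+\xi(f)$ in the state $|\Psi\rangle$, where $\xi$ is a classical Gaussian process with covariance $Y$. Every protocol can therefore be run on $|\Psi\rangle$, with $\xi$ as shared randomness.

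This includes operations on infinitely many modes. By uniqueness of the GNS construction, the vacuum representation is the restriction of this one to a cyclic subspace. Each party's von Neumann algebra is then isomorphic to a direct summand of the corresponding simulated algebra. Their Kraus operators lift to that summand, and may be completed arbitrarily on its complement.

Take any LOCC procedure that prepares a pair with EPR variance $e$, and measure $Z$ on its output. Let $\mathcal P(Z)$ be the density obtained from $|\Psi\rangle$. Let $\mathcal Q(Z)$ be the density obtained by running the same procedure on the product Fock vacuum. The second output is separable, so $\mathcal Q\le1/\pi$ by Eq. (4).

The two inputs have squared overlap $p(L)$, and quantum operations cannot decrease fidelity. For any $s>0$, the Cauchy–Schwarz inequality gives

$$
p(L)\le\Big(\int\!\sqrt{\mathcal P\mathcal Q}\,d^2Z\Big)^2
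\le\int\!\mathcal P\,(|Z|^2+s)\,d^2Z\int\!\frac{\mathcal Q\,d^2Z}{|Z|^2+s}
\le(e+s)\ln\Big(1+\frac1s\Big).
$$

The last integral is largest when $\mathcal Q$ is uniform on the unit disc, which gives the logarithm.

By Appendix A we may replace $e$ by $\bar n$. Letting $s\to0$ shows that $\bar n>0$, and choosing $s=\bar n$ gives

$$
2\bar n\ln\Big(1+\frac1{\bar n}\Big)\ge p(L). \tag{16}
$$

This holds for every protocol and every $aT$. For small $p(L)$ it forces $\bar n\ge p(L)^2$, and hence $\bar n\ge p(L)/[2\ln(1+p(L)^{-2})]$. Equations (6) and (11) now give the lower bound in Eq. (14).

### C. A Protocol with the Optimal Exponent

The profiles $e^{ik_nx}-1$ vanish at the ends of a window and have a single nonconstant Fourier component. By Eq. (7), they define mutually commuting canonical modes, which correspond to $\hat A_n$ and $\hat B_n$. Each party swaps the first

$$
M=\big\lceil L\ln L/4\pi^2\big\rceil
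$$

of these modes into a register. Call the joint state $\rho_{RC}$.

By Eq. (10), Rob's marginal is a mixture of displaced copies of the corresponding marginal of $|\Psi\rangle$. Convexity of the operator norm gives

$$
\|\rho_R\|_\infty\le p:=\prod_{n\le M}(1-q^n)=O\big(p(L)\big). \tag{17}
$$

The last step uses $q^M\le1/L$ and $q/(1-q)\le L/4\pi^2$.

The state $\rho_{RC}$ is mixed, but its effective rank is small. Appendix B shows that all but $p^2$ of its weight lies in its $\chi$ largest eigenvalues, and that all but $p^2$ of the weight of $\rho_R$ lies in a subspace of dimension $D$, where

$$
\ln\chi=O(\sqrt L),\qquad \ln D=O(L^2\ln L). \tag{18}
$$

These properties allow the following protocol.

1. Rob splits his $D$-dimensional subspace into orthogonal blocks, each an exact error-correcting code for the truncated state. He measures which block he is in and tells Charlie.
2. For a block of dimension $d$, Charlie decodes, leaving a maximally entangled state of rank $d$.
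3. They convert this state deterministically to $|\phi_d\rangle$, with the rank capped at $\lceil1/p\rceil$, and teleport using Eq. (2).

The blocks have different sizes, and this is useful. A block of dimension $d$ occurs with probability at most $pd$, and by Eq. (3) it gives noise below $3/(2d)$. Each block therefore contributes at most $3p/2$ to the mean noise, whatever its size. It remains to count the blocks and control the truncation, which is done in Appendix C. The result is

$$
\bar n\le p\,\big[38+3(\chi^2+1)^2\ln D\big]. \tag{19}
$$

Equations (6), (11) and (17)–(19) give the upper bound in Eq. (14).

### D. Displaced and Squeezed Thermal States

We now take the limit considered in Ref. [13], $a\to\infty$, holding $g$ and $T$ fixed. Since $1/x\le\coth x\le1+1/x$, we have $\kappa/a\to\pi^{-1}\int|g|^2d\omega/\omega$. Equations (13)–(15) give

$$
V_{\rm G}\to1+\frac{2\pi}{T}\int\frac{|g(\omega)|^2}{\omega}\,d\omega,\qquad
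V_{\rm opt}=1+e^{-aT/24+O(\sqrt{aT})}\to1 . \tag{20}
$$

The cancellation found in Ref. [13] thus affects every Gaussian protocol. A better choice of resource modes lowers the floor, but cannot remove it at fixed $T$. Non-Gaussian processing removes it.

The full state also becomes pure. Alice receives a mixture of Minkowski coherent states $\hat D_g(\beta+Z)|0_M\rangle$, and $\hat D_g(Z)|0_M\rangle$ contains $\kappa|Z|^2$ photons on average. Her fidelity with the directly transmitted state is

$$
\big\langle e^{-\kappa|Z|^2}\big\rangle\ge1-\kappa\bar n ,
$$

and her purity is at least the square of this fidelity. Both tend to one exponentially in $aT$.

The displacement $Z$ is independent of the input. For a squeezed thermal signal, therefore,

$$
(\Delta X(\phi))^2=\Delta(\phi)+2\kappa\bar n ,
$$

where $\Delta(\phi)$ is the variance under direct transmission [14]. The teleportation term again vanishes exponentially. The decoherence contained in $\Delta(\phi)$ arises in preparing the signal, and it remains.

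### E. Several Signals

Suppose that a fixed number $m\ge2$ of signals, in disjoint frequency bands, share the same windows. Let $\bar n$ be their average added noise. The left-moving vacuum factorises over the bands, so Appendix A applies to each signal. We now show that

$$
\bar n_{\rm opt}^{(m)}=\exp\Big[-\frac{2m-1}{24m^2}\,aT+O(\sqrt{aT})\Big]. \tag{21}
$$

Set $\alpha=m/(m-1)$. The Schmidt probabilities $p_j$ of $|\Psi\rangle$ have $\alpha$-norm

$$
p_\alpha=\frac{p(L)}{p(L/\alpha)^{1/\alpha}}=\exp\Big[-\frac L{24}(1-\alpha^{-2})+O(\ln L)\Big],
$$

and $1-\alpha^{-2}=(2m-1)/m^2$.

For the lower bound, compare $|\Psi\rangle$ with the separable state $\sigma\propto\sum_jp_j^\alpha|jj\rangle\langle jj|$, written in the Schmidt basis. It satisfies $\langle\Psi|\sigma^{1/m}|\Psi\rangle=p_\alpha$. The sandwiched Rényi divergence of order $\theta=m/(m+1)$ cannot increase under quantum operations [24]. The densities of $Z\in\mathbb C^m$ therefore obey

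$$
p_\alpha^\theta\le\int\mathcal P^\theta\mathcal Q^{1-\theta},\qquad\mathcal Q\le\pi^{-m}.
$$

Splitting the integral at $|Z|=1$ gives $\int\mathcal Q\,(|Z|^2+s)^{-m}\le1+\ln(1+1/s)$. Hölder's inequality, used as in Arıkan's guessing bound [25], then yields

$$
p_\alpha\le(m\bar n+s)\big[1+\ln(1+1/s)\big]^{1/m}.
$$

Taking $s=p_\alpha^2$ proves the lower bound.

For the upper bound, convexity gives $\|\rho_R\|_\alpha\le p$, where $p$ now denotes the $\alpha$-norm for the first $M$ pairs of $|\Psi\rangle$. As in Eq. (17), $p=O(p_\alpha)$. A block of dimension $d$ has probability at most $p\,d^{1/m}$, by Hölder's inequality. It can be converted into $m$ copies of $|\phi_{\lfloor d^{1/m}\rfloor}\rangle$, each with noise at most $3d^{-1/m}$. Each block thus contributes at most $3p$. Appendices B and C apply with this $p$, with the rank of each copy capped at $\lceil1/p\rceil$, and only the numerical constants in Eq. (19) change.

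## VI. Conclusion

We have found the optimal exponent for continuous-variable teleportation through a finite portion of the vacuum. The extra unit of noise in Ref. [13] is not imposed by the Unruh effect. At fixed collection time, Gaussian protocols retain a floor as the acceleration grows, while the optimal noise falls as $e^{-aT/24}$ to leading exponential order. This exponent is one third of the logarithmic negativity of the windows, $aT/8$ to leading order [9,10], so the negativity overestimates their usefulness for this task.

The result has limitations. The lower bound (16) holds for every $aT$, but our estimates show an advantage over Gaussian protocols only when $aT$ is very large. We have not determined the subleading term in the exponent. The measurement in Appendix C is constructive, but we make no claim that it is efficient. Charlie's window also spans a ratio $t_2/t_1=e^{aT}$ of inertial times. On his clock, the improvement is from $1/\ln(t_2/t_1)$ to $(t_2/t_1)^{-1/24}$.

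It would be useful to find simple circuits that approach Eq. (16) at moderate $aT$. It is also natural to ask whether the exponent becomes $c/24$ for a general chiral theory of central charge $c$.

## Appendix A: From Alice's Variance to the EPR Variance

Write $\|\hat O\|^2=\langle\{\hat O,\hat O^\dagger\}\rangle$ and $\hat W=\hat b_g-\hat y-\beta$. The quantity under the supremum in Eq. (13) is $\kappa\|\hat W\|^2$. We may assume $V<\infty$.

Draw $\beta$ from a circular Gaussian distribution with $\langle|\beta|^2\rangle=s$. Represent its real and imaginary parts as commuting quadratures of auxiliary modes, and take a Gaussian purification of the resulting state of $\hat b_g$, $\hat y$ and $\beta$. The input mode is thermal, with

$$
\|\hat b_g\|^2=\kappa+2s=:\cosh2\varrho .
$$

By the Gaussian Schmidt decomposition [26], the purified state is a two-mode squeezed vacuum of $\hat b_g$ and a partner $\hat b'$, in a product with the remaining modes.

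The operator $\hat y+\beta$ is linear and commutes with the signal mode. Equation (12) gives, for the input state,

$$
\langle\hat b_g\hat W\rangle=0,\qquad\langle\{\hat b_g^\dagger,\hat W\}\rangle=1/\kappa .
$$

These relations fix its component along the partner:

$$
\hat y+\beta=\lambda\,\hat b'^\dagger+\hat w,\qquad
\lambda=\frac{\cosh2\varrho-1/\kappa}{\sinh2\varrho}=1+O(1/s).
$$

Here $\hat w$ acts on the remaining modes and has zero mean. Those modes stay uncorrelated with the pair under any channel on $\hat b_g$. Both before and after the protocol, therefore,

$$
\|\hat W\|^2=\|\hat b_g-\lambda\hat b'^\dagger\|^2+\|\hat w\|^2 . \tag{A1}
$$

Before the protocol, the left side is $1/\kappa$, and the first term on the right is

$$
(1-\lambda)^2\cosh2\varrho+2\lambda e^{-2\varrho}\to0\qquad(s\to\infty).
$$

Hence $\|\hat w\|^2\to1/\kappa$. After the protocol, the left side is at most $V/\kappa$. Since $\|(1-\lambda)\hat b'\|\to0$, the triangle inequality shows that $\hat Z=\hat b'^\dagger-\hat b_g$ satisfies

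$$
\limsup_{s\to\infty}\langle\hat Z^\dagger\hat Z\rangle=\limsup_{s\to\infty}\tfrac12\|\hat Z\|^2\le\frac{V-1}{2\kappa}=\bar n .
$$

Rob can prepare such a two-mode squeezed vacuum locally and send one half through the protocol. This produces the required pair by LOCC, and by Gaussian LOCC if the protocol is Gaussian.

## Appendix B: Spectrum of the Collected Modes

The covariance of $\rho_{RC}$ is $\gamma=\gamma_0+Y$, where $\gamma_0$ is the pure covariance (8). For the collected modes, the periodic function of Sec. III has the form

$$
u={\rm Re}\!\!\sum_{0<|n|\le M}\!\!G_ne^{ik_n(x+iy)} .
$$

Consequently

$$
\mathcal E[u]\ge\pi L\sum_n|k_nG_n|^2,\qquad h'(y)=-\sum_nk_n\,{\rm Re}(G_n)\,e^{-k_ny}.
$$

Restrict to the subspace on which the first $j$ Taylor coefficients of $h'$ at $y=0$ vanish. It has codimension at most $j$. Using $\sum_{l\ge j}t^l/l!\le e^{-j}e^{et}$ for $t\ge0$, together with the Cauchy–Schwarz inequality, we find on this subspace

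$$
h'(y)^2\le2M\,e^{e\pi k_M-2j}\sum_n|k_nG_n|^2 .
$$

Equation (10) then gives

$$
Y\le2\Lambda e^{-2j}\gamma_0,\qquad\Lambda=Me^{e\pi k_M}=O(L^3). \tag{B1}
$$

Choose symplectic coordinates in which $\gamma_0=\mathbb 1$. By the min–max principle, the $(j+1)$th largest eigenvalue of $Y$ is at most $2\Lambda e^{-2j}$.

The symplectic eigenvalues $1+2\nu_j$ of $\gamma$ are the positive eigenvalues of $\gamma^{1/2}i\Omega\gamma^{1/2}$, where $\Omega$ is the symplectic form. This matrix is at most $\gamma$, since $i\Omega\le\mathbb 1$. Eigenvalue monotonicity gives

$$
\nu_{j+1}\le\Lambda e^{-2j},\qquad j\ge0 . \tag{B2}
$$

The spectrum of $\rho_{RC}$ is that of independent thermal modes with ratios $x_j=\nu_j/(1+\nu_j)$. For $0<\theta<1$,

$$
\mathcal Z:={\rm Tr}\,\rho_{RC}^\theta\le\prod_j(1-x_j^\theta)^{-1}.
$$

Let $j_0=\lceil\tfrac12\ln\Lambda\rceil+1$. For $j\le j_0$ we use $1-x_j^\theta\ge\theta/(1+\Lambda)$. For the other modes, Eq. (B2) gives $x_{j_0+n}\le e^{-2n}$. Bounding their contribution by an integral,

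$$
\ln\mathcal Z\le j_0\ln\frac{1+\Lambda}{\theta}+\frac{\pi^2}{12\theta}.
$$

At most $t^{-\theta}\mathcal Z$ eigenvalues exceed $t$, and the others have total weight at most $t^{1-\theta}\mathcal Z$. Setting this weight equal to $p^2$ gives

$$
\ln\chi\le\frac{\ln\mathcal Z+2\theta\ln(1/p)}{1-\theta}.
$$

Since $\ln(1/p)=O(L)$, the choice $\theta=L^{-1/2}$ gives $\ln\chi=O(\sqrt L)$.

Equation (B1) with $j=0$ also gives $\gamma\le(1+2\Lambda)\gamma_0$. Rob's mean total photon number $N$ is therefore polynomially bounded in $L$. By Markov's inequality, it exceeds $N/p^2$ with probability at most $p^2$. Thus we may take $D\le(1+N/p^2)^M$, which completes Eq. (18).

## Appendix C: Distillation with Codes of Variable Size

**Existence of one code.** We recall the construction of Ref. [20]. Given $k$ Hermitian operators $H_i$ on a space of dimension $n$, there is a projector $P$ of rank at least $n/(k+1)^2$ such that every $PH_iP$ is a multiple of $P$.

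To see this, choose $n'=\lceil n/(k+1)\rceil$ unit vectors in turn, each orthogonal to all earlier vectors and to their images under the $H_i$. Associate with each vector the point in $\mathbb R^k$ formed by its expectation values. Tverberg's theorem [27] states that any $(d-1)(k+1)+1$ points of $\mathbb R^k$ can be divided into $d$ groups whose convex hulls share a point. It applies with $d=\lceil n'/(k+1)\rceil$.

Within each group, superpose the vectors with the square roots of the corresponding convex weights. The resulting $d$ vectors are orthonormal, have equal expectation values, and have no off-diagonal matrix elements. They span the required subspace.

**Decomposition into codes.** Starting in dimension $D$, remove such a subspace and repeat on its orthogonal complement. Each step removes at least a fraction $(k+1)^{-2}$ of the remaining dimension. The space is exhausted by orthogonal projectors $P_1,\dots,P_J$, where

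$$
J\le1+(k+1)^2\ln D . \tag{C1}
$$

**Decoding.** Let $|\Theta\rangle_{RCE}$ purify $\rho_{RC}$. Let $\Pi_R$ project onto Rob's $D$-dimensional subspace, and let $\Pi_E$ project onto the $\chi$ leading Schmidt vectors of $E$. The unnormalised vector $|\psi\rangle=\Pi_R\Pi_E|\Theta\rangle$ satisfies

$$
\big\||\Theta\rangle-|\psi\rangle\big\|^2\le2p^2,\qquad\psi_R\le\Pi_R\rho_R\Pi_R\le p .
$$

Write its marginal as $\psi_{RE}=\sum_{i,l\le\chi}H_{il}\otimes|i\rangle\langle l|$. Since $H_{il}^\dagger=H_{li}$, these operators are spanned by $\chi^2$ Hermitian ones. Apply Eq. (C1) with $k=\chi^2$. Then

$$
P_j\,\psi_{RE}\,P_j=P_j\otimes\sigma_j
$$

for some positive operator $\sigma_j$ on $E$.

Rob measures $\{P_1,\dots,P_J,\mathbb 1-\Pi_R\}$. By uniqueness of purifications, $P_j|\psi\rangle$ is, up to an isometry on Charlie's side, a maximally entangled state of rank $d_j={\rm rank}\,P_j$ in a product with a residual state. Charlie undoes the isometry and discards the residue.

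By Nielsen's theorem [28], a maximally entangled state can be converted into any pure state of no greater Schmidt rank, deterministically and with one-way communication. The parties convert theirs to $|\phi_{\min(d_j,d_*)}\rangle$, where $d_*=\lceil1/p\rceil$. We extend these local operations to all inputs so that both outputs always lie in the first $d_*$ Fock levels. On the outcome $\mathbb 1-\Pi_R$, both parties output vacuum.

**Noise.** The output EPR variance is the expectation of an operator $\hat O$ on the input, with $0\le\hat O\le4d_*\le8/p$. By Eq. (3) and ${\rm Tr}(P_j\psi_R)\le p\,d_j$,

$$
\langle\psi|\hat O|\psi\rangle\le\frac32\sum_j{\rm Tr}(P_j\psi_R)\Big(\frac1{d_j}+\frac1{d_*}\Big)\le\frac32\,p\,(J+1).
$$

For the actual state, it follows that

$$
\langle\Theta|\hat O|\Theta\rangle\le2\langle\psi|\hat O|\psi\rangle+2\cdot\frac8p\cdot2p^2\le3p(J+1)+32p .
$$

Together with Eq. (C1), this is Eq. (19).

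**Smooth profiles.** The profiles used above are continuous but not smooth at the ends of the windows. They are limits, in the Sobolev norm $H^1$ of the edge coordinate, of smooth profiles with compact support inside the windows. Commutators and covariances converge in this norm. After symplectic orthonormalisation, the collected Gaussian states converge in trace norm. Since $\hat O$ is bounded, smooth profiles attain Eq. (19) to any desired accuracy. The upper bound in Eq. (15) depends only on second moments and is approached in the same way.
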